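\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\proof}{\noindent{\bf Proof}\ \ }
\newcommand{\qed}{~~\vrule height8pt width4pt depth0pt\medskip}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ex}{{\bf E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\II}{{\cal I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\const}{\mathrm{const}}

\begin{document}

\title{Tournaments with the most Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximum number of Hamilton cycles in a tournament of order $n$ was recently found asymptotically by Divoux and Wang. We solve the exact problem for all large odd $n$ and almost all even $n$. For large odd $n$ the cyclic regular tournament $R_n$ is the only extremal tournament, which proves a conjecture of Wormald. For large even $n$ every extremal tournament is a carousel. If $n=2^ab$ with $b$ odd, the tournament obtained by doubling $R_b$ $a$ times is the only extremal one when $3^a\le(\gamma-\eps)n$, and is not extremal when $3^a\ge(\gamma+\eps)n$, where $\gamma=4.764\ldots$ is explicit. All of this is also proved for Hamilton paths.
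\end{abstract}

\noindent{\small AMS Classifications: 05C20, 05C35, 05C38, 05A16}

\section{Results}

Cycles and paths in a tournament are always directed. As in~\cite{W}, $H(T)$ and $H'(T)$ count the Hamilton cycles and Hamilton paths of a tournament $T$. Their maxima over tournaments of order $n$ are $h(n)$ and $h'(n)$, and their means are $g(n)=2^{-n}(n-1)!$ and $g'(n)=2^{1-n}n!$. We call $T$ {\em extremal} if $H(T)=h(n)$. A {\em carousel} is a tournament on $\ZZ_n$ containing the arc from $i$ to $i+r$ whenever $1\le r<n/2$. For odd $n$ there is just one, denoted by $R_n$. For even $n$ the $n/2$ diameters may be oriented arbitrarily.

The lower bounds given by the means go back to Szele~\cite{S}. Adler, Alon and Ross~\cite{AAR} gained a factor $e-o(1)$, and Wormald~\cite{W} a factor $2.85588$ for infinitely many $n$. Alon~\cite{A} proved $h(n)=O(n^{3/2}g(n))$, and Friedgut and Kahn~\cite{FK} reduced the exponent. Recently Divoux and Wang~\cite{DW}, using an inequality of Fang and Huang~\cite{FH}, showed that $h(n)/g(n)$ and $h'(n)/g'(n)$ both tend to $\cosh1/\cos1$.

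Our concern is the exact problem. Following a suggestion of Alon, Wormald~\cite[Conjecture~3]{W} conjectured that $R_n$ is extremal for all large odd $n$. This is left open in~\cite{DW}, where it is noted that $R_7$ is not extremal. We prove the conjecture, with uniqueness. (Uniqueness always means up to isomorphism.)

\begin{thm}\label{t:odd}
For all sufficiently large odd $n$, the unique extremal tournament of order $n$ is $R_n$. In particular, $h(n)=H(R_n)$.
\end{thm}

\begin{thm}\label{t:even}
For all sufficiently large even $n$, every extremal tournament of order $n$ is a carousel.
\end{thm}

The best orientation of the diameters depends on the power of 2 dividing $n$. The {\em double} $D(T)$ of a tournament $T$ has two vertices $v^+,v^-$ and the arc $v^+v^-$ for each vertex $v$ of $T$, and the directed 4-cycle $u^+v^+u^-v^-$ for each arc $uv$ of $T$. For $n=2^ab$ with $b$ odd, put
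$$E_n=D^a(R_b).$$
This is a carousel, whose diameters follow a pattern generated by the Thue--Morse substitution. Define
$$\gamma=\left(\frac{32\,(36-\pi^2)\cos^31}{(\pi^2-4)\,|\cos3|}\right)^{1/2}=4.764\ldots.$$

\begin{thm}\label{t:double}
Fix $\eps>0$, and let $n=2^ab$ be sufficiently large, with $b$ odd.

{\rm(i)} If $3^a\le(\gamma-\eps)n$, then $E_n$ is the unique extremal tournament of order $n$.

{\rm(ii)} If $3^a\ge(\gamma+\eps)n$, then $E_n$ is not extremal.
\end{thm}

Part (i) covers all but $O(x^{0.37})$ of the integers $n\le x$. Part (ii) applies, for example, to all large powers of 2.

\begin{thm}\label{t:paths}
Theorems~\ref{t:odd}, \ref{t:even} and~\ref{t:double} remain true if ``extremal'' is defined by $H'(T)=h'(n)$, with $H'$ and $h'$ replacing $H$ and $h$.
\end{thm}

\noindent{\bf Notes}\ \ A small change to $R_n$ can alter $H$ by a proportion of order only $n^{-3}$, and the carousels compared in Theorem~\ref{t:double} can be far closer than that. So we need an expansion of $H(T)$ to all orders, and a stability theorem for its leading term.

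Several ingredients come from earlier work. Lemma~\ref{l:trace} is a stability version of the majorisation argument of~\cite{FH}. The starting point of Lemma~\ref{l:int} is as in~\cite{DW}: inclusion--exclusion with determinants and permanents (see Liu~\cite{L}), a Gaussian form of the rook polynomial with its quadratic part removed, and a gamma integral. The leading determinant is due to McCullagh~\cite{M}, and a similar Gaussian truncation is used by Yi~\cite{Y}. Our bound for elementary symmetric polynomials is a variant of one by Han and Niles-Weed~\cite{HN}. The double is an orientation of the double cover associated with a switching class by Babai and Cameron~\cite{BC}. The only results we quote without proof, apart from standard ones, are Br\'egman's theorem and those of~\cite{FH} stated in the proof of Lemma~\ref{l:trace}.

\bigskip
\noindent{\bf Concluding Remarks}
\smallskip

We have not made ``sufficiently large'' explicit, and we do not identify the extremal tournaments for the sparse set of $n$ with $3^a>(\gamma-\eps)n$. For these $n$ the proof shows that an extremal tournament is a $j$-fold double of a locally transitive tournament whenever $3^j\le(\gamma-\eps)n$.

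The threshold arises because there is a correction term of relative size $n^{-2}$ which gains a factor 9 on the leading term at each doubling. Beyond the threshold, Lemma~\ref{l:dbl} leads to the minimisation of an indefinite quadratic form over sequences of signs. It would be interesting to solve this problem, and to know whether the same carousel is then best for both cycles and paths.

\section{Proofs}

Throughout, $n$ is large, $c$ is a positive constant which may change between occurrences, and $\Ot$ hides a fixed power of $\log n$. A quantity written $\const$ does not depend on the tournament, though it may depend on the other parameters.

For a tournament $T$ of order $n$, let $S$ be the skew-symmetric matrix with $S_{uv}=1$ for each arc $uv$. With $\iota=1$ for even $n$ and $\iota=0$ for odd $n$, put
$$K=S/n,\qquad s=S\one,\qquad \sigma=s/n,\qquad \beta=\|s\|^2-\iota n\ge0.$$
The rows of $K$ have norm at most $n^{-1/2}$, so $\|K\|_F\le1$. Since the eigenvalues come in conjugate pairs, $\|K\|\le2^{-1/2}$.

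To {\em switch} at a set of vertices is to reverse the arcs between it and its complement. We call $T$ {\em locally transitive} if it can be switched to a transitive tournament. Equivalently, $T$ is isomorphic to the tournament $T(w)$ with $S_{uv}=w_uw_v\sgn(v-u)$, for some $w\in\{\pm1\}^n$. Switching at the source of a transitive tournament makes it the sink. Hence a locally transitive tournament becomes transitive when it is switched so that any given vertex is a source.

The matrix $U=(\sgn(v-u))$ equals $\Lambda+\cdots+\Lambda^{n-1}$, where $\Lambda$ is the signed cyclic shift with $\Lambda^n=-I$. So every power of $U$ has constant diagonal, and $U$ has eigenvectors $(e^{ik\pi u/n})_u$, $k$ odd, with eigenvalues $i\cot(k\pi/2n)$.

Write the vertices of $D(T)$ as $(u,\alpha)$ with $\alpha=\pm1$. Its matrix $S'$ has entries $\alpha\alpha'S_{uv}+\delta_{uv}(\alpha-\alpha')/2$. Ordering the vertices lexicographically, we have $D(T(w))=T(w')$ with $w'(u,\alpha)=\alpha w_u$. Placing $(u,\alpha)$ at $u$ or $u+n$ according to this sign shows that {\em the carousels of even order are exactly the doubles of locally transitive tournaments}. For odd $n$, $R_n$ is $T(w)$ with $w$ alternating. So all carousels are locally transitive. Also, with $s'=S'\one$,
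\begin{equation}\label{dbl}
s'(u,\alpha)=\alpha,\quad (S's')(u,\alpha)=2\alpha s_u-1,\quad (S'^2s')(u,\alpha)=4\alpha(Ss)_u-2s_u-\alpha.
\end{equation}
Thus for $E_n$ the vectors $s$, $Ss$ and $S^2s$ have bounded entries, $\beta=0$, and $\|Ss\|^2=\kappa n$. Here $\kappa=0$, $1$ or $5$ according as $n$ is odd, $2\bmod4$ or $0\bmod4$. Moreover, for any tournament,
\begin{equation}\label{mod4}
\beta=0\quad\mbox{implies}\quad\|Ss\|^2\ge\kappa n.
\end{equation}
Indeed, for even $n$ all $s_v=\pm1$, and summing $S_{uv}s_v\equiv S_{uv}+s_v-1$ over $v\ne u$ gives $(Ss)_u\equiv1-n\pmod4$. Now use $\|Ss\|^2=n+\|Ss+\one\|^2$.

We first prove three stability lemmas. Let $q$ be the number of 4-sets of vertices which do not induce a locally transitive tournament.

\begin{lemma}\label{l:trace}
For all $k\ge1$ we have $\|S^k\|_F\le\|U^k\|_F$. Furthermore,
$\|U^3\|_F^2-\|S^3\|_F^2\ge\frac1{60}\binom{n-4}2q$.
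\end{lemma}
\proof
Let $x^*$ be the nonincreasing rearrangement of the absolute values of the entries of $x$. Write $x\prec y$ if each initial sum of $x$ is at most that of $y$. Let $M_{ij}$ be $1$, $0$ or $(-1)^{i+j-n}$ according as $i+j$ is less than, equal to or greater than $n+1$. The first $r$ rows of $M$ sum to $(r,\ldots,r,r-1,r-1,r-3,r-3,\ldots)$, where $r$ occurs $n-r$ times. Fang and Huang~\cite[Section 3]{FH} show the following: $(Sx)^*\prec Mx^*$ for all $x$; $M$ preserves $\prec$ on nonnegative nonincreasing vectors; and $-U^2=P^TM^2P$ for a signed permutation matrix $P$ fixing $e_1$. Hence $(S^ke_v)^*\prec M^ke_1$ and $\|S^ke_v\|\le\|M^ke_1\|=\|U^ke_v\|$, which gives the first claim.

Fix $v$ and put $y=(S^2e_v)^*$, $z=(S^3e_v)^*$, $\bar z=M^3e_1$ and
$$\bar y=M^2e_1=(U^2e_v)^*=(n-1,n-2,n-2,n-4,n-4,\ldots).$$
Let $\Delta_j=\sum_{i\le j}(\bar y_i-y_i)\ge0$, so that $\Delta_1=0$. Suppose $1\le r<n$ and $n-r$ is odd. From $z\prec My$ and summation by parts, $\sum_{i\le r}(\bar z_i-z_i)$ is at least the sum of $\Delta_j$ over odd $j$ with $n-r\le j<n$. Also
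$$\bar z_r-\bar z_{r+1}=(\bar y_{n-r}-\bar y_{n-r+1})+2(\bar y_{n-r+2}-\bar y_{n-r+3})+\cdots\ge r.$$
Summing by parts again,
\begin{equation}\label{tr1}
\|\bar z\|^2-\|z\|^2\ge\sum_i\bar z_i(\bar z_i-z_i)\ge\frac n4\sum_{j<n,\ j\ {\rm odd}}j\Delta_j.
\end{equation}

Given $n-2$ signs with sum $x$, let $\psi(x)$ be the total, over all choices of four of them, of the absolute value of their sum. Changing two signs shows that
$$\psi(x+2)-2\psi(x)+\psi(x-2)=(n-4)^2-x^2.$$
So the piecewise linear extension of $\psi$ is even and convex. Let $\psi'$ be its left derivative, with $\psi'(0)=0$. Then $\psi'(\bar y_n)=0$. For $2\le j<n$, the difference $\psi'(\bar y_j)-\psi'(\bar y_{j+1})$ is zero if $j$ is even and at most $nj$ if $j$ is odd. By convexity, summation by parts and~\eqref{tr1},
$$\sum_{i\ge2}\big(\psi(\bar y_i)-\psi(y_i)\big)\le\sum_{i\ge2}\psi'(\bar y_i)(\bar y_i-y_i)\le4(\|\bar z\|^2-\|z\|^2).$$
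Sum over $v$ and use the definition of $\psi$. This gives
\begin{equation}\label{tr2}
\sum_{|X|=6}\ \sum_{v\in X}\Big(12-\sum_{u\in X-v}|(S_X^2)_{uv}|\Big)\le4\big(\|U^3\|_F^2-\|S^3\|_F^2\big),
\end{equation}
where $S_X$ is the principal submatrix on $X$.

Switch $T[X]$ so that $v$ is a source. The innermost sum is then twice the net number of arcs from the set of vertices of positive score in $T[X-v]$ to its complement there. So it is at most 12, and equality forces $X-v$ to split into sets of sizes 2 and 3, one dominating the other. If $T[X]$ is not locally transitive, the 3-set must then be a cyclic triangle, and every other vertex of $X$ treats its three vertices alike. For $v'$ in this triangle, $|(S_X^2)_{uv'}|\le2$ for all $u\ne v'$, so the bracket for $v'$ is positive. Thus each $X$ that is not locally transitive contributes at least 1 to~\eqref{tr2}. There are at least $q\binom{n-4}2/15$ such $X$. \qed

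Given a labelling of $T$ by $\ZZ_n$, call an arc {\em wrong} if it goes from $i+r$ to $i$ with $1\le r<n/2$. The {\em length} of an arc $uv$ is the distance from $v-u$ to the nearest multiple of $n/2$. Let $L$ be the least total length of the wrong arcs over all labellings. Fix an optimal labelling, and let $R$ be the carousel obtained by reversing the wrong arcs. Note that $L\ge1/2$ unless $T$ is a carousel. If $d_u$ wrong arcs meet $u$, the $i$th shortest of them has length at least $i/4$. Hence
\begin{equation}\label{deg}
\|d\|^2\le16L,\qquad\|d\|_1\le4L,\qquad\|d\|_1^2\le16nL.
\end{equation}
Writing $S_R$ and $s_R$ for the matrix and vector of $R$, it follows that
\begin{equation}\label{Ss}
\|s-s_R\|_1=O(L),\qquad\|S_Rs_R\|\le\|Ss\|+O(L\sqrt n).
\end{equation}

\begin{lemma}\label{l:label}
We have $L=O(q/n+\beta)$.
\end{lemma}
\proof
Some vertex lies in at most $4q/n$ of the sets counted by $q$. Switching to make it a source gives a tournament with at most $4q/n$ cyclic triangles. Number its vertices so that the outdegrees satisfy $o_1\ge\cdots\ge o_n$. Let $L_0$ be the sum of $j-i$ over the {\em back} arcs $ji$, $j>i$. Then $L_0=\sum_i(n-i-o_i)(n-i)$, while $\sum_i(n-i-o_i)o_i$ is the sum of $o_i-o_j\ge0$ over the back arcs. So $L_0\le\sum_i((n-i)^2-o_i^2)$, which is twice the number of cyclic triangles. Thus $L_0\le8q/n$. If $b_u$ back arcs meet $u$, then $\sum b_u^2\le8L_0$, as in~\eqref{deg}.

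Reversing the corresponding arcs of $T$ gives a tournament $T(w)$, with score vector $\bar s$, say. Put vertex $i$ at $i$ or $i+n$ in $\ZZ_{2n}$ according as $w_i=1$ or $-1$, and relabel the vertices by $\ZZ_n$ in cyclic order. The out-neighbours of $u$ in $T(w)$ are then $u+1,\ldots,u+(n-1+\bar s_u)/2$. So the wrong arcs of $T(w)$ leaving $u$ have total length at most $(\bar s_u^2-\iota)/8$. A back arc $ji$ with an end now labelled $u$ has length at most $j-i+|\bar s_u|/2$. Therefore
$$L\le L_0+\sum_u\big(\bar s_u^2-\iota+b_u|\bar s_u|\big).$$
The numbers $z_u=|s_u|-\iota$ are nonnegative integers with $\sum z_u^2\le\beta$, and $|\bar s_u|\le\iota+z_u+2b_u$. So each summand is $O(z_u^2+b_u^2)$. \qed

A {\em local average of order $k$} is a function $f(T)=\ex\,\varphi(T[X])$. Here $\varphi$ is an isomorphism invariant with $|\varphi|\le1$, and $X$ is a random set of at most $k$ vertices whose distribution is invariant under permutations. An example is the mean of any function of the matrix $(S_{v_iv_j})$ that is bounded by 1, where $v_1,\ldots,v_k$ are independent uniform vertices.

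\begin{lemma}\label{l:local}
If $f$ is a local average of order $k$, then
$$|f(T)-f(E_n)|\le(2k)^{O(1)}\big(L/n^3+\|K\sigma\|^2/n\big).$$
\end{lemma}
\proof
The bracket is at least $n^{-4}/2$ unless $T=R_n$, so we may assume $k\le n^{0.1}$. We may also assume $|X|=k$. We first show that
\begin{equation}\label{loc1}
f(T)-f(R)=O(k^4L/n^3).
\end{equation}
By~\eqref{deg}, the expected number of pairs of wrong arcs inside $X$ is $O(k^4L/n^3)$. So, up to this error, $f(T)-f(R)$ is the sum of $f(R^{uv})-f(R)$ over the wrong arcs $uv$, where $R^{uv}$ is $R$ with this one pair reversed.

Let $uv$ have length $\ell$, and condition on $X=X'\cup\{u,v\}$, an event of probability $O(k^2/n^2)$. Except with probability $O(k^2\ell/n)$, the set $X'$ contains no diameter and no vertex within $2\ell$ of $v$ or $v+n/2$. In this case, if $u$ is at distance $\ell$ from $v$, then exchanging $u$ and $v$ is an isomorphism from $R^{uv}[X]$ to $R[X]$. If instead $u$ is at distance $\ell$ from $v+n/2$, then exchanging $u$ and $v$ and translating $X'$ by $v-u$ is an isomorphism onto the corresponding subtournament of $R$. The translation changes the distribution of $X'$ by $O(k/n)$ in total variation. Hence $f(R^{uv})-f(R)=O(k^4\ell/n^3)$, which proves~\eqref{loc1}. This finishes the odd case.

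For even $n$ write $R=D(T')$, with $T'$ locally transitive. Let $Y$ be the projection of $X$ to $T'$. If $X$ contains no pair $\{v^+,v^-\}$, then $R[X]$ is a uniformly random switching of $T'[Y]$. If it contains just one such pair, then $R[X]$ is determined by $v$ and a uniformly random switching of $T'[Y]$ at a subset of $Y-v$. Since $T'[Y]$ can be switched to be transitive with source $v$, in both cases the distribution of the isomorphism type of $R[X]$ does not depend on $T'$. Two or more pairs occur with probability $O(k^4/n^2)$. Thus
\begin{equation}\label{loc2}
f(D(T'))=\const+O(k^4/n^2)\,f'(T'),
\end{equation}
where the coefficient is independent of $T'$ and $f'$ is a local average of order $k$. Apply~\eqref{loc1}, \eqref{loc2} and Lemma~\ref{l:label} at order $n/2$. With $s'$ the score vector of $T'$, they give
$$f'(T')-f'(E_{n/2})=O\big(k^4(\|s'\|^2+n)/n^3\big).$$
By~\eqref{dbl}, $\|S_Rs_R\|^2=n+8\|s'\|^2$. So~\eqref{Ss} and~\eqref{loc2} yield
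$$f(R)-f(E_n)=O(k^8)\min\big(n^{-2},\ \|K\sigma\|^2/n+L^2/n^4\big).$$
Finally, $\min(n^{-2},L^2/n^4)\le L/n^3$. \qed

We turn to counting, and treat cycles and paths together. For cycles put $\Phi=H/g(n)$ and $N=n-1$. For paths put $\Phi=H'/g'(n)$ and $N=n$.

For a symmetric matrix $C$, let $\langle\cdot\rangle_C$ be the linear functional on polynomials given by Wick's rule. It sends a monomial to the sum, over all pairings of its factors, of the product of the corresponding entries of $C$. We use $2n$ variables $\xi=(x_1,\ldots,x_n,y_1,\ldots,y_n)$. For a vertex set $X$, let $\hat X$ index the variables $x_v,y_v$ with $v\in X$. For complex $|t|\le1.1$, put
$$B=\begin{pmatrix}0&K\\K^T&0\end{pmatrix},\quad C=tB(I+tB)^{-1},\quad\mu=C\one,\quad
f_X(\xi)=\prod_{u\notin\hat X}(1+\xi_u)\prod_ue^{-\xi_u+\xi_u^2/2}.$$
Let $k_0=\lfloor n^{0.9}\rfloor$, and let $[\,\cdot\,]_d$ denote the part of degree $d$ in $\zeta$. Define
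\begin{align*}
\Xi(t,\eta)&=\frac1{\det(I+tK)}\sum_Xt^{|X|}\det K_X\sum_{d\le2k_0}\big\langle[f_X(\eta\mu+\eta\zeta)]_d\big\rangle_C,\\
F(T,t)&=\log\frac{\det(I+tK)}{\det(I+itK)}=\sum_{k\ {\rm odd}}\frac{t^{2k}}k\|K^k\|_F^2,\\
Z(T,t)&=\exp\Big(F(T,t)-\sum_{k\ge0}t^{2k+2}\|K^k\sigma\|^2\Big)\,\Xi(t,1).
\end{align*}
Finally, let $\II=[1-n^{-0.4},1+n^{-0.4}]$.

\begin{lemma}\label{l:int}
There is a probability measure $\nu$ on $\II$, depending only on $n$ and $N$, such that if $\|\sigma\|^2=O(\log n)$ then
$$\Phi(T)=\int Z(T,t)\,d\nu(t)+O\big(e^{-n^{0.1}}\big).$$
For such $T$ and all $t\in\II$, the following hold.

{\rm(a)} $Z(T,t)\le\exp\big(F(T,t)-\|\sigma\|^2/4+O(n^{-1/3})\big)$.

{\rm(b)} If $\|\sigma\|\le n^{-1/7}$, then $\Xi(t,1)=1+O(n^{-1/3})$, and $\Xi(t,\eta)=1+o(1)$ uniformly for complex $|\eta|\le n^{1/100}$.
\end{lemma}
\proof
Let $z_k$ be the sum of $\prod K_{uv}$ over all $k$-sets of ordered pairs $uv$ which form vertex-disjoint directed paths. Let $z^\circ$ be the corresponding sum over Hamilton cycles. Expand $\prod(1+S_{uv})/2$ along each potential Hamilton cycle or path. With $(N)_k$ the falling factorial, this gives
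\begin{equation}\label{phi}
\Phi=\sum_{k<n}\frac{n^k}{(N)_k}z_k+\frac{n^n}{(n-1)!}z^\circ,
\end{equation}
where the last term is omitted for paths. Let $r_l(X)$ be the sum of the permanents of the $l\times l$ submatrices of $K$ whose rows and columns avoid $X$. Since $\det(-K_X)=\det K_X\ge0$, inclusion--exclusion over cycles gives
\begin{equation}\label{ie}
z_k=\sum_X\det K_X\,r_{k-|X|}(X),\qquad z^\circ=\sum_{X\not\ni1}\det K_X\,r_{n-|X|}(X).
\end{equation}
By Hadamard's inequality $\det K_X\le(\sqrt j/n)^j$ when $|X|=j$. So for any fixed $c$,
\begin{equation}\label{had}
\sum_{|X|=j}\det K_X\le(e/\sqrt j)^j,\quad\sum_Xc^{|X|}\det K_X=O(1),\quad\sum_{X\ni v}c^{|X|}\det K_X=O(1/n).
\end{equation}

Wick's rule gives $\sum_lr_l(X)t^l=\langle\prod_{u\notin\hat X}(1+\xi_u)\rangle_{tB}$. As formal power series in $t$,
$$\big\langle e^{\one^T\xi-\xi^T\xi/2}f(\xi)\big\rangle_{tB}=\det(I+tB)^{-1/2}e^{\one^TC\one/2}\big\langle f(\mu+\zeta)\big\rangle_C.$$
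For positive definite $B$ and polynomial $f$, this is completion of the square. It holds in general because each coefficient is a polynomial in $B$ and in finitely many coefficients of $f$. Here $\det(I+tB)=\det(I+itK)^2$ and $\one^TC\one/2=-\sum_kt^{2k+2}\|K^k\sigma\|^2$. Take $f=f_X$ and note that $C=O(t)$. We find that the Taylor coefficient of $t^k$ in $Z(T,t)$ is $z_k$ for all $k\le k_0$.

Next we estimate $\Xi$. From $C=tB-t^2B(I+tB)^{-1}B$ and $B\one=(\sigma,-\sigma)$,
$$C_{uv}=O(1/n),\qquad\mu_u=t(B\one)_u+O(\|\sigma\|/\sqrt n),\qquad\|\mu\|=O(\|\sigma\|).$$
Suppose that either $\eta=1$, or $\sigma$ and $\eta$ are as in (b). Put
$$\mu'=\eta\mu,\qquad\phi(z)=(1+z)e^{-z+z^2/2}=1+O(z^3),\qquad W=\prod_u\max(1,|\phi(\mu'_u)|).$$
Then $|\mu'_u|\le2$ and $\|\mu'\|^2=O(\log n)$. For $|z|\le2$ and $0<r\le1$ we have $\sum_{d\ge1}|\phi^{(d)}(z)|r^d/d!=O(|z|^2r+r^3)$. So the absolute values of the coefficients of $[f_X(\mu'+\zeta)]_d$ sum to at most
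$$r^{-d}\,Wc^{|X|}\exp\big(O(r\log n+nr^3)\big).$$
Each monomial of degree $d$ has Wick mean at most $(cd/n)^{d/2}$ in modulus, and zero if $d$ is odd. Taking $r=(d/n)^{1/3}$ bounds the $d$th term in $\Xi$ by $Wc^{|X|}|\eta|^d(cd/n)^{d/6}$. These bounds decrease geometrically for $2\le d\le2k_0$. In the term $d=0$, the factors indexed by $\hat X$ have product $1+O(c^{|X|}\sum_{u\in\hat X}|\mu'_u|)$. Using~\eqref{had}, we obtain
\begin{equation}\label{xi}
\Xi(t,\eta)=\frac1{\det(I+tK)}\sum_Xt^{|X|}\det K_X\prod_{u\notin\hat X}\phi(\mu'_u)+O\big(W(1+|\eta|^2)n^{-1/3}\big).
\end{equation}
Since $\sum_Xt^{|X|}\det K_X=\det(I+tK)$, part (b) follows. For $t\in\II$ and $\eta=1$, \eqref{xi} gives $|\Xi|\le W(1+O(n^{-1/3}))$. Also $\log|\phi(z)|\le|z|^3/3$ for real $|z|\le1.1$, so
$$\log W\le\tfrac13\sum_u|\mu_u|^3\le\tfrac23t^3\|\sigma\|^2+O(n^{-0.4}).$$
This proves (a). Equation~\eqref{xi} also shows that $|Z(T,t)|\le n^{O(1)}$ for $|t|\le1.1$. So all Taylor coefficients of $Z$ are bounded by $n^{O(1)}1.1^{-k}$.

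Let $Y$ have the gamma distribution with shape $N+1$, so that $\ex(n/Y)^k=n^k/(N)_k$. The event $n/Y\notin\II$ has probability at most $e^{-cn^{0.2}}$. By Cauchy--Schwarz it contributes at most $1.01^ke^{-cn^{0.2}}$ to this moment when $k\le k_0$. Let $\nu$ be the law of $n/Y$ conditioned to lie in $\II$. Then the terms with $k\le k_0$ in~\eqref{phi} sum to $\int Z\,d\nu+O(e^{-n^{0.1}})$.

It remains to bound the other terms. Take a singular value decomposition $K=P\Sigma Q^T$ and a standard complex Gaussian vector $\bf z$. Put ${\bf x}=P\Sigma^{1/2}{\bf z}$ and ${\bf y}=Q\Sigma^{1/2}\bar{\bf z}$. Both have covariance $(K^TK)^{1/2}$. Let $e_l$ be the $l$th elementary symmetric function of the coordinates outside $X$. Then $r_l(X)=\ex[e_l({\bf x})e_l({\bf y})]$, so $|r_l(X)|\le\ex|e_l({\bf x})|^2$.

Put $\rho^2=\|{\bf x}\|^2+n^{-0.6}|\one^T{\bf x}|^2$. Since $\ex|\one^T{\bf x}|^2\le\sqrt n\|\sigma\|$, this Hermitian form in $\bf z$ has eigenvalues at most $0.72$ and trace $O(\sqrt n)$. Hence
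$$\ex\rho^{2l}\le l!\,(3/4)^l\,\ex e^{4\rho^2/3}=l!\,(3/4)^le^{O(\sqrt n)}.$$
If $|X|=j$, the inequality of the means gives
$$\prod_{v\notin X}|1+z{\bf x}_v|^2\le\Big(1+\frac{2|z|\rho(n^{0.3}+\sqrt j)+|z|^2\rho^2}n\Big)^n.$$
Apply Cauchy's estimate on the circle $|z|^2\rho^2=nl/(n-l)$, and use $n^nl^{-l}(n-l)^{l-n}\le(n+1)\binom nl$. This yields
$$|e_l({\bf x})|^2\le(n+1)\binom nl(\rho^2/n)^l\exp\big(2n^{0.8}+2\sqrt{lj}\big),$$
which is also clear for $l=0$ and $l=n$. As $2\sqrt{lj}\le l/100+100j$, we get
$$|r_l(X)|\le0.76^l\,c^j\,(n)_l\,n^{-l}e^{O(n^{0.8})}.$$
For $k=l+j$, the coefficient of the $k$th term in~\eqref{phi} (with $k=n$ for the last term) is at most $n^{k+1}/(n)_k$, and $(n)_k\ge(n)_l\,j!$. By~\eqref{ie} and~\eqref{had}, this term has modulus at most
$$0.76^ke^{O(n^{0.8})}\sum_j(cn/j^{3/2})^j=0.76^ke^{O(n^{0.8})}.$$
The sum over $k>k_0$ is negligible. \qed

A {\em diagram} is a connected directed multigraph, possibly with loops, in which every vertex has degree 1 (a {\em leaf}) or at least 3. Each edge is solid or dashed, and the dashed edges form disjoint directed cycles. Solid edges carry the matrix $G=itK(I+itK)^{-1}$ and dashed edges the matrix $G'=tK(I+tK)^{-1}$. Let $\hom(\Gamma)$ be the sum, over all maps from the vertices of $\Gamma$ to those of $T$, of the product of the corresponding matrix entries.

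Let $\Gamma_0$ be a single solid edge, so that $\hom(\Gamma_0)=-\sum_kt^{2k+2}\|K^k\sigma\|^2$. Let $\Theta$ consist of three solid edges with a common tail and a common head.

\begin{lemma}\label{l:diag}
There are absolute constants $c_\Gamma$ such that, if $\|\sigma\|\le n^{-1/7}$, $t\in\II$ and $d_0\le\log^2n$, then
$$\log Z(T,t)=F(T,t)+\hom(\Gamma_0)+\sum_{\Gamma\ne\Gamma_0}c_\Gamma\hom(\Gamma)+O(n^{-d_0/100}).$$
The sum is over diagrams in which at most $d_0$ ends of solid edges are at non-leaves; these have at most $2d_0$ edges. The sum of $|c_\Gamma|$ over diagrams with at most $m$ edges is at most $(2m)^{O(m)}$.

We have $c_\Theta=1/6$. Attaching a leaf to either or both vertices of $\Theta$ multiplies the coefficient by $-3$ for each leaf, provided that the four edges at its neighbour point all in or all out. Otherwise the coefficient becomes $0$.
\end{lemma}
\proof
By Lemma~\ref{l:int}(b), $\log\Xi$ is analytic and bounded for $|\eta|\le n^{1/100}$. So its value at $\eta=1$ is the sum of its Taylor coefficients of orders up to $d_0$, with error $O(n^{-d_0/100})$. To these orders, $\Xi=\langle\exp V(\eta\mu+\eta\zeta)\rangle_C$, where
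$$V(\xi)=\sum_{d\ge3}\frac{(-1)^{d-1}}d\sum_v(x_v^d+y_v^d)+\sum_{r\ge1}\frac{(-1)^{r-1}}r\operatorname{tr}(G'J)^r$$
and $J$ is diagonal with entries $(1+x_v)^{-1}(1+y_v)^{-1}-1$. Substitute
$$x=\tfrac12\big((1-i)x'+(1+i)y'\big),\qquad y=\tfrac12\big((1+i)x'+(1-i)y'\big).$$
Then $x'$ and $y'$ have means $G\one$ and $G^T\one$. The covariance of $x'_u$ and $y'_v$ is $G_{uv}$, and the other covariances vanish.

By Wick's rule and the exponential formula, $\log\langle e^V\rangle$ is the sum over $r\ge1$ of $1/r!$ times the connected contributions to $\langle V^r\rangle$. In these, each variable is either paired with another, giving a solid edge, or replaced by its mean, giving a solid edge to a leaf. The traces give the dashed cycles, and each vertex on them carries at least one variable. At order $\eta^d$ there are $d$ variables, so the total absolute weight is at most $(cd)^d$.

Finally, the first sum in $V$ contains $x_v'^3$ and $y_v'^3$ with coefficient $-1/6$, and $x_v'^4$ and $y_v'^4$ with coefficient $1/8$. It does not contain $x_v'^3y_v'$ or $x_v'y_v'^3$. So $c_\Theta=3!/36$, and a leaf replaces a factor $-1/6$ by $4/8$ or by 0. \qed

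\noindent{\bf Proof of Theorems~\ref{t:odd} and~\ref{t:even}}\ \
Let $T$ maximise $\Phi$, so that $\Phi(T)\ge1$. Add a vertex joined in both directions to all others. Then $H(T)\le H'(T)$ is at most the permanent of the new adjacency matrix. Br\'egman's theorem~\cite{B} bounds the permanent of a 0--1 matrix with row sums $r_u$ by $\prod(r_u!)^{1/r_u}$. For the old vertices, $r_u=(n+1)(1+x_u)/2$ with $x_u=s_u/(n+1)$. Stirling's formula gives, uniformly,
$$\log(r_u!)^{1/r_u}\le\log\frac{n+1}{2e}+x_u-\frac{x_u^2}4+O\Big(\frac{\log n}n\Big).$$
As $\sum x_u=0$, we get $\|\sigma\|^2=O(\log n)$, as in~\cite{A,DW}. So Lemma~\ref{l:int} applies, and we may fix $t\in\II$ with
\begin{equation}\label{beat}
Z(T,t)\ge Z(E_n,t)-O\big(e^{-n^{0.1}}\big).
\end{equation}
By Lemma~\ref{l:trace}, $F(T,t)\le F(E_n,t)-cq/n^4$. Parts (a) and (b) of Lemma~\ref{l:int} then give $\|\sigma\|^2=O(n^{-1/3})$.

Apply Lemma~\ref{l:diag} with $d_0=500$. Expand $G$ and $G'$ in powers of $K$, discarding powers beyond $\log^2n$ at negligible cost. Exchanging $x$ and $y$ shows that $\Xi$ is unchanged when $K$ is replaced by $-K$, so we may also discard terms of odd total degree. Thus, with error $O(n^{-5})$, $\log\Xi(t,1)$ is a sum of $\Ot(1)$ {\em terms} with bounded coefficients. Each term is the homomorphism sum of a subdivided diagram, with $\Ot(1)$ edges, an even number, all carrying $K$.

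Let such a graph have $\ell$ leaves, and let $\chi\ge1$ be the sum of $\deg-2$ over its non-leaves. Both are bounded, and $\chi+\ell$ is even. Summing over the leaves writes the term as
\begin{equation}\label{term}
\pm\,n^{-(\chi+\ell)/2}A,\qquad A=\ex\Big[\varphi\prod_is_{v_i}^{\ell_i}\Big].
\end{equation}
Here the $v_i$ are independent uniform vertices, one for each non-leaf, $\varphi$ is a product of entries $S_{v_iv_j}$, and $\ell_i$ counts the leaves adjacent to $i$. Bounding the moments of $s_{v_i}$ by $\|s\|$ shows that the term has modulus at most $\|\sigma\|^\ell n^{-(\chi-\chi')/2}$, where $\chi'=\sum_i\max(\ell_i-2,0)$. We have $\chi'\le\chi$, with equality only for a star, and in that case $\ell\ge4$.

It follows that every term is $O(\|\sigma\|^3+n^{-1/2}\|\sigma\|+n^{-1})$. Then~\eqref{beat} gives $\|\sigma\|^2=\Ot(1/n)$. Consequently the terms with $\ell\ge1$ and $\chi+\ell\ge4$, which we call {\em marked}, are all $\Ot(n^{-2})$. Let $\Delta$ be their total contribution for $T$ minus that for $E_n$, and put
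$$\delta=L/n^3+\beta/n^2+\|K\sigma\|^2.$$

There are two kinds of unmarked terms. If $\ell=0$, then $\chi\ge2$ and $A$ is a local average. By Lemma~\ref{l:local} the term is $\const+\Ot(\delta/n)$.

If $\chi=\ell=1$, the term is $\pm\sum_u(K^j\sigma)_u(K^r)_{uu}$. We may assume that $r$ is even, and then $j$ is odd. All carousels have the same constant diagonal in $K^r$, of modulus at most $1/n$. A random closed walk of length $r$ from $u$ uses a wrong arc with probability $O(d_u/n+r\|d\|_1/n^2)$. So by~\eqref{deg} the diagonal of $K^r$ differs from this constant by a vector of norm $\Ot(\sqrt L/n^2)$. Also $\one^TK^j\sigma=-\sigma^TK^{j-1}\sigma=\const+O(\delta)$. Hence the term is
$$\const+O(\delta/n)+\Ot\big(\|K\sigma\|\sqrt L/n^2\big)=\const+\Ot(n^{-1/2}\delta).$$

For $E_n$ we have $\delta=O(n^{-3})$ and $\hom(\Gamma_0)=-t^2\iota/n-t^4\kappa/n^3+O(n^{-5})$. Combining these estimates with~\eqref{beat} and Lemma~\ref{l:label}, we obtain
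\begin{equation}\label{key}
c\Big(\frac L{n^3}+\frac\beta{n^2}\Big)+t^4\Big(\|K\sigma\|^2-\frac\kappa{n^3}\Big)\le|\Delta|+\Ot\big(n^{-1/2}\delta+n^{-7/2}\big).
\end{equation}
In particular $\delta=O(|\Delta|+n^{-3})=\Ot(n^{-2})$, so
\begin{equation}\label{rough}
\beta=\Ot(1),\qquad\|s\|_\infty=\Ot(1),\qquad L=\Ot(n),\qquad\|Ss\|=\Ot(n).
\end{equation}

If $n$ is odd then $\|s\|_1\le\beta$. Each marked term is therefore $\Ot(\beta/n^3)$, and it vanishes for $R_n$. As $\kappa=0$, \eqref{key} gives $\delta=\Ot(n^{-7/2})$. So $L=0$ and $T=R_n$, which proves Theorem~\ref{t:odd}.

Now let $n$ be even. For $y\in\mathbb{R}^{\ZZ_n}$ and $Y\subseteq\ZZ_n$ write $y(Y)=\sum_{u\in Y}y_u$. Let $\disc(y)$ be the maximum of $|y(Y)|/n$ over intervals $Y$. We claim that~\eqref{rough} implies
\begin{equation}\label{disc}
\disc(s)=\Ot(n^{-1/3}).
\end{equation}
Let $p_u$ be the sum of $s$ over $(u,u+n/2]$. Then $(Ss)_u=2p_u+\Ot(1+d_u)$, so $\|p\|=\Ot(n)$. Consecutive entries of $p$ differ by $\Ot(1)$, so $\|p\|_\infty=\Ot(n^{2/3})$. This bounds $s(Y)-s(Y+n/2)$ for intervals $Y$ of size at most $n/2$.

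Next, $s_R$ sums to zero on $Y'=Y\cup(Y+n/2)$. So $|s(Y')|$ is at most twice the number of wrong arcs with exactly one end in $Y'$. Only $O(n^{2/3})$ such arcs have length at most $n^{1/3}$, and at most $L/n^{1/3}$ are longer. This proves~\eqref{disc}.

Consider a marked term. Reducing the exponents $\ell_i$ modulo 2 changes $A$ by $\Ot(\beta/n)$. If no exponent is odd, we are left with a local average, and the term is $\const+\Ot(\delta/n)$. Otherwise let $r\ge1$ exponents be odd. Evaluating $\varphi$ in $R$ instead of $T$ changes $A$ by a further $\Ot(L/n^2)$. Both changes affect the term by $\Ot(\delta/n)$. What remains is $A_R(s,\ldots,s)$, where
$$A_R(y^1,\ldots,y^r)=\ex\Big[\varphi(R)\prod_{i\le r}y^i_{v_i}\Big].$$
When all but one of the $v_i$ are fixed, $\varphi(R)$ is constant on each of $\Ot(1)$ intervals which partition $\ZZ_n$. So for any $i\le r$,
\begin{equation}\label{multi}
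A_R(y^1,\ldots,y^r)=\Ot\Big(\disc(y^i)\prod_{j\ne i}\frac{\|y^j\|_1}n\Big).
\end{equation}
Since $E_n$ also satisfies~\eqref{rough}, it follows from~\eqref{disc} and~\eqref{multi} that $\Delta=\Ot(n^{-7/3})$. By~\eqref{key}, $\delta=\Ot(n^{-7/3})$. Hence $\beta=0$ and $L=\Ot(n^{2/3})$, and~\eqref{Ss} gives $\disc(s_R)=\Ot(n^{-1/3})$.

We can now compare the marked terms more accurately. If $r\ge2$, replace $s$ by $s_R$ one argument at a time, and apply~\eqref{multi} with the discrepancy taken in another argument. This gives
$$A_R(s,\ldots,s)-A_R(s_R,\ldots,s_R)=\Ot(n^{-1/3}L/n).$$
The same holds for $r=1$. Indeed, $s-s_R$ has sum zero, and $\ex[\varphi(R)\mid v_1=u]$ varies with $u$ by only $\Ot(1/n)$, since $R$ is invariant under translation apart from its diameters.

Write $R=D(T')$. By~\eqref{dbl}, $A_R(s_R,\ldots,s_R)$ is a local average of $T'$. Lemmas~\ref{l:label} and~\ref{l:local} show that it differs from its value for $E_n$ by
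$$\Ot(\|S_Rs_R\|^2/n^3)=\Ot(n\|K\sigma\|^2+L^2/n^2).$$
Altogether, $\Delta=\Ot(n^{-1/3}\delta)$. By~\eqref{mod4} the second bracket in~\eqref{key} is nonnegative. So~\eqref{key} gives $\delta=O(n^{-3})$, and then $L=\Ot(n^{-1/3})$. Thus $L=0$, which proves Theorem~\ref{t:even}. \qed

For Theorem~\ref{t:double} we follow the diagrams through repeated doubling. Put
$$y_j=\frac{|\cos3|}{32\cos^31}\cdot\frac{9^j}{n^2}.$$

\begin{lemma}\label{l:dbl}
Let $t\in\II$ and $n=2^jp$, with $j\ge1$ and $3^j\le20n$. Put $\Pi=\prod_{i=1}^j(2n/2^i)^{-2}$. There are real numbers $a_1=1+o(1)$, $a_2=y_j+o(1)$, $r_1=1+o(1)$ and $r_2=9+o(1)$ such that the following holds. For locally transitive $T$ of order $p$, with $K$, $\sigma$ and $L$ referring to $T$, define
$$\Psi(T)=\sigma^T\big(a_1(I+r_1K^2)^{-1}+a_2(I+r_2K^2)^{-1}\big)\sigma.$$
Then, uniformly in $t$, $j$ and $T$,
$$\log\frac{Z(D^j(T),t)}{Z(E_n,t)}=\frac{n\Pi}p\Big(\Psi(E_p)-\Psi(T)+o\big(L/p^2+\|K\sigma\|^2\big)\Big)+O\big(e^{-c\log^3n}\big).$$
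\end{lemma}
\proof
Note that $p\ge n^{0.36}$. For a tournament $T(w)$ of any order $p$, and complex $z$, define a matrix by $P_z(u,u)=\sinh z$ and, for $u\ne v$,
$$P_z(u,v)=S_{uv}\,e^{z(\sgn(v-u)-2(v-u)/p)}=S_{uv}\exp\big(-zS_{uv}(S^2)_{uv}/p\big).$$
Using $U=(I+\Lambda)(I-\Lambda)^{-1}$ and summing a geometric series, we find
\begin{equation}\label{res}
\theta S(I+\theta S)^{-1}=\frac\theta{1-\theta^2}\Big(\frac{P_z}{\cosh z}-\theta I\Big),\qquad\theta=\tanh(z/p).
\end{equation}
For $D(T(w))$, the definition shows that the entry of $P_z$ at $(u,\alpha),(v,\alpha')$ is
\begin{equation}\label{Pd}
\alpha\alpha'e^{z(\alpha-\alpha')/2p}\Big(P_z(u,v)+\delta_{uv}\frac{\alpha'-\alpha}2\cosh z\Big).
\end{equation}
At order $n$, \eqref{res} gives $nG=\rho P_\omega+O(1/n)I$, where
$$\omega=in\arctan(t/n)=i+O(n^{-0.4}),\qquad\rho=i/\cos1+o(1).$$
There is a similar formula for $nG'$, with parameter $1+o(1)$ and a bounded coefficient.

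Consider a connected directed multigraph $\Gamma$ in which each vertex has equal dashed indegree and outdegree. Let $\tau(\Gamma,T)$ be the mean, over maps from its vertices to those of $T$, of the product of the entries of $P_z$ on its edges. Here $z$ is the parameter above for a solid or dashed edge. A vertex is {\em odd} or {\em even} according to its degree. If there are no odd vertices, the signs $w_u$ cancel and $\tau$ is constant. If $\Gamma$ has $m$ edges, expand the exponentials in the second expression for $P_z$. This writes $\tau$ as a sum over $i\ge0$ of local averages of order $m+1+i$, with weights at most $2^m(2m)^i/i!$. By Lemma~\ref{l:local},
\begin{equation}\label{tau}
|\tau(\Gamma,T)-\tau(\Gamma,E_p)|\le c^m\big(L/p^3+\|K\sigma\|^2/p\big).
\end{equation}

For an edge set $Y$, let $\Gamma/Y$ be obtained by shrinking each component $Q$ of $(V(\Gamma),Y)$ to a vertex and deleting $Y$. Write $\partial x$ for the outdegree minus the indegree of $x$. Expanding~\eqref{Pd} gives, for $T$ of any order $p$,
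\begin{align}
\tau(\Gamma,D(T))&=\sum_Y\tau(\Gamma/Y,T)\prod_Qp^{1-|Q|}\gamma_Q,\label{step}\\
\gamma_Q&=\ex\Big[\prod_{x\in Q}\alpha_x^{\deg x}e^{\omega\alpha_x\partial x/2p}\prod_{xy\in Y,\ x\in Q}\frac{\alpha_y-\alpha_x}2\cosh z_{xy}\Big],\nonumber
\end{align}
where the $\alpha_x$ are independent uniform signs. The terms in which $Y$ contains a loop vanish. For $Q=\{x\}$, $\gamma_Q$ is $\sinh(\omega\,\partial x/2p)$ if $x$ is odd, and $\cosh(\omega\,\partial x/2p)$ if $x$ is even. As $\omega$ is imaginary, we always have $\prod_Q|\gamma_Q|\le2^{|Y|}$.

Apply Lemma~\ref{l:diag} to $D^j(T)$, with $d_0=\lfloor\log^2n\rfloor$. The term $F$ is constant. Let a diagram have $m$ edges, cycle rank $J$ and $2k$ odd vertices. Its homomorphism sum is $n^{1-J}$ times a mean of products of entries of $nG$ and $nG'$. First contract the set $Y_0$ of edges on which the $O(1/n)I$ term is chosen. This costs $O(n^{-2})$ for each vertex lost. Then apply~\eqref{step} at orders $p_i=n/2^i$ for $i=1,\ldots,j$, with edge sets $Y_1,\ldots,Y_j$.

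There are at most $(j+2)^m$ such {\em histories}. We ignore those ending with no odd vertex, since they contribute constants. In the others there are at least two odd vertices throughout. The {\em weight} of a history is its coefficient divided by $n\Pi$.

In step $i$, each odd vertex of the contracted graph contributes at most $m/p_i$, apart from the factor $2^{|Y_i|}$. So the at most $m$ steps with $Y_i\ne\emptyset$ contribute at most $(8m^2)^m$ to the weight. A step with $Y_i=\emptyset$ contributes at most 1 if there are four or more odd vertices. It contributes at most $|\omega|^2|\partial x\,\partial y|$ if there are just two, $x$ and $y$. The sum of $\deg-2$ over all vertices is at most $2J-2$, so
\begin{equation}\label{amp}
\deg x+\deg y\le2J+2,\qquad|\partial x\,\partial y|\le(J+1)^2.
\end{equation}
The first step can be bounded better. A component containing $o$ odd vertices contributes at most $(m/p_1)^{\lceil o/2\rceil}$, again apart from $2^{|Y_1|}$, and at least two components have $o$ odd. Together with $Y_0$, this gives an extra factor of at most $(2m/n)^{k-1}$.

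Put $r=J+k-1$. For $\Gamma\ne\Gamma_0$ we have $r\ge1$. Also $m\le5r$, since there are at most $2k$ leaves and no vertices of degree 2. Hence the total absolute weight of all histories with given $J$ and $k$, including the factors $c_\Gamma$ and the factor $c^m$ in~\eqref{tau}, is at most
$$\big((\log n)^{O(1)}/n\big)^r\,(J+1)^{2j}.$$
Unless $k=1$ and $J\in\{1,2\}$, we have $(J+1)^2\le2.6^r$. Since $2.6^j=O(n^{0.87})$, all these cases together have weight $o(1)$.

There remain finitely many diagrams, with $k=1$ and $J\in\{1,2\}$. Suppose that $Y_0\ne\emptyset$, or that some step has a component which is neither a single vertex nor a pair of one odd and one even vertex. Then we gain a further factor $1/p$. This suffices, because $4^j/(np)$ and $9^j/(n^2p)$ are $O(n^{-0.1})$.

In the other histories, every even vertex has degree at least 4 throughout. If $J=1$, the odd vertices have degrees $1,1$ or $1,3$. In the latter case there is no other vertex, so there is a loop. Thus $|\partial x\,\partial y|=1$ at each step, and the weight is $\Ot(1/n)$. If $J=2$, then by~\eqref{amp} we have $|\partial x\,\partial y|\le5$ unless the current graph is $\Theta$. (Three parallel edges in one direction must be solid.) So the histories not ending in $\Theta$ have weight $\Ot(5^j/n^2)=o(1)$.

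If a history ends in $\Theta$, the cycle rank has not dropped. So each vertex of $\Theta$ comes from a tree with one odd vertex, on which $\deg-2$ sums to 1. This tree is a vertex of degree 3, or a vertex of degree 4 with a leaf. These are the diagrams described in Lemma~\ref{l:diag}.

The diagram $\Theta$ itself has weight $(1+o(1))\rho^39^j/(6n^2)$, its tail contributing about $3\omega/2p_i$ at step $i$. A leaf attached to the tail brings a factor $-3\rho$. In place of $3\omega/2p_i$ it contributes about $-\omega/2p_i$ until it is contracted, and about $(\cosh\omega)/2p_i$ at the step when this happens. The relative errors here are $O(1/p)$. Summing over that step, the leaf multiplies the weight by
$$-3\rho\cdot\frac{\cosh\omega}{3\omega}\sum_{i=0}^{j-1}(-1/3)^i=-\frac34+O(3^{-j})+o(1).$$
A leaf at the head has the same effect, and the two effects multiply. So the total weight of $\tau(\Theta,T)$ is
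$$\frac{\rho^3}6\Big(1-\frac34\Big)^2\frac{9^j}{n^2}+o(1)=\frac{-i}{96\cos^31}\cdot\frac{9^j}{n^2}+o(1).$$
The diagram $\Gamma_0$ gives $\tau(\Gamma_0,T)$ with weight $i/\cos1+o(1)$.

Up to additive constants, $\tau(\Gamma_0,T)$ and $\tau(\Theta,T)$ are the mean entries of $P_\omega$ and $P_{3\omega}$. For $z=l\omega$ with $l\in\{1,3\}$, \eqref{res} shows that the mean entry of $P_z$ is
$$\const+(1+o(1))\,\frac{il\cos l}p\,\sigma^T\big(I+(l^2+o(1))K^2\big)^{-1}\sigma,$$
where the $o(1)$ terms are real and independent of $T$. Since $\cos3<0$, the real part of the sum of these two contributions is $\const-\Psi(T)/p$. The histories of total weight $o(1)$ are handled by~\eqref{tau}. \qed

\noindent{\bf Proof of Theorem~\ref{t:double}}\ \
We may assume $\eps<1$. Put
$$\psi_j(\lambda)=\frac1{1-\lambda^2}+\frac{y_j}{1-9\lambda^2}.$$
For a locally transitive tournament of large order, the eigenvalues of $K$ have modulus $2/\pi+o(1)$ for one conjugate pair, and at most $2/(3\pi)$ otherwise. On $[0,2/(3\pi)]$ we have $\psi_j\ge1$. By the definition of $\gamma$,
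\begin{equation}\label{sign}
\psi_j(2/\pi)=\frac{\pi^2}{\pi^2-4}\Big(1-\frac{9^j}{\gamma^2n^2}\Big).
\end{equation}

For (i), we may assume $a\ge1$. Take an extremal tournament, and fix $t$ as in~\eqref{beat}. By Theorem~\ref{t:even}, it has the form $D^j(T)$ with $j=1$ and $T$ locally transitive. Suppose that it has this form for some $j\le a$. Put $p=n/2^j$, and let $K$, $\sigma$, $\beta$ and $L$ refer to $T$. We show that $\beta=0$.

If $j=a$, then $\sigma=0$ for $E_p$, and~\eqref{sign} gives $\Psi(T)\ge c\|\sigma\|^2$, with $c$ depending on $\eps$. If $j<a$, write
$$\Psi(T)=(a_1+a_2)\|\sigma\|^2+(K\sigma)^T\big(a_1r_1(I+r_1K^2)^{-1}+a_2r_2(I+r_2K^2)^{-1}\big)K\sigma.$$
The matrix in the last term has eigenvalues $\psi_{j+1}(\lambda)+o(1)$, and these are at least $c$ by~\eqref{sign}. In both cases,
$$\Psi(T)-\Psi(E_p)\ge c\big(\beta/p^2+\|K\sigma\|^2\big)-O(p^{-3}).$$
Now $L=O(\beta)$ by Lemma~\ref{l:label}, and $\Pi\ge e^{-O(\log^2n)}$. So if $\beta\ge1$, Lemma~\ref{l:dbl} contradicts~\eqref{beat}. Hence $\beta=0$, so $L=0$ and $T$ is a carousel. If $j<a$, then $T$ is the double of a locally transitive tournament, and we continue with $j+1$. If $j=a$, then $T=R_b$. This proves (i).

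For (ii), let $j\le a$ be least with $3^j\ge(\gamma+\eps)n$, and put $p=n/2^j$. Then $3^j\le20n$ and $\psi_j(2/\pi)\le-c$. For $T=T(w)$ we have $\Psi(T)=w^TMw+o(p)$. Here $M$ does not depend on $t$, has the same eigenvectors as $U$, and has eigenvalue $\lambda^2\psi_j(\lambda)$ where $U/p$ has eigenvalue $\pm i\lambda$. Its diagonal entries are $O(1/p)$.

Choose the signs $w_u$ independently, with means $\sin(\pi u/p)$. The vector of means lies in the eigenspace of $M$ with $\lambda=2/\pi+o(1)$, and has squared norm $p/2$. So $\ex[w^TMw]\le-cp$. Thus there is a $T$ with $\Psi(T)\le-cp$ for all $t\in\II$. On the other hand, $\Psi(E_p)=O(1/p)$ and $L/p^2+\|K\sigma\|^2=O(p)$. By Lemma~\ref{l:dbl},
$$Z(D^j(T),t)-Z(E_n,t)\ge e^{-O(\log^2n)}\qquad\mbox{for all }t\in\II.$$
Lemma~\ref{l:int} now gives $\Phi(D^j(T))>\Phi(E_n)$. \qed

\noindent{\bf Proof of Theorem~\ref{t:paths}}\ \
Lemma~\ref{l:int} and the bound from Br\'egman's theorem were proved for both meanings of $\Phi$. The function $Z$ is the same in the two cases, and only the measure $\nu$ differs. All the comparisons above hold for each $t\in\II$, so they apply to paths as they stand. \qed

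\end{document}
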